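\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Tight Bounds for Non-clairvoyantly Scheduling\\ Heterogeneous Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study total weighted flow-time on unrelated machines when the scheduler does not know job sizes. The {\sc SelfishMigrate} algorithm of Im, Kulkarni, Munagala and Pruhs is $(1+\eps)$-speed $O(1/\eps^2)$-competitive, while $O(1/\eps)$ is achievable if sizes are known or if there is only one machine. We prove that the optimal deterministic ratio is $\Theta(1/\eps^2)$. The lower bound needs only two machines and unit weights. We attain this ratio with $O((\log n)/\eps)$ migrations per job, which removes the dependence on the weights from the previous bound. We also show that $\Omega(\log n)$ migrations are necessary for any constant deterministic ratio.

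For weighted flow-time plus energy with power function $s^\gamma$, we improve the competitive ratio from $O(\gamma^2)$ to $O((\gamma/\log\gamma)^2)$, and prove a matching lower bound for deterministic algorithms. This is the square of the optimal clairvoyant ratio.
\end{abstract}

\section{Introduction}

A scheduler for a heterogeneous multiprocessor faces two difficulties. It must choose a processor for each job before seeing future arrivals, and it usually does not know how long the job will run. For total weighted flow-time, either difficulty alone can be handled with speed $1+\eps$ and competitive ratio $O(1/\eps)$. A greedy rule does this on unrelated machines when sizes are known~\cite{AGK}, and Shortest Elapsed Time First does it on one machine when they are not~\cite{KP,BD}.

Im, Kulkarni, Munagala and Pruhs~\cite{IKMP} were the first to handle both difficulties for weighted jobs. Their algorithm {\sc SelfishMigrate} is $(1+\eps)$-speed $O(1/\eps^2)$-competitive, and it migrates each job $O((\log W+\log n)/\eps)$ times, where $W$ is the ratio of the largest weight to the smallest. The ratio has not been improved since. A recent algorithm built on different principles again obtains $O(1/\eps^2)$~\cite{JLZb}. To our knowledge, no lower bound of order larger than $1/\eps$ was known. This leaves the following question.
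\begin{quote}
Can a non-clairvoyant scheduler on unrelated machines match the clairvoyant ratio $O(1/\eps)$, or do the costs of heterogeneity and non-clairvoyance multiply?
\end{quote}
We show that they multiply for every deterministic algorithm. We also improve the migration bound and the energy bound of~\cite{IKMP}, and prove lower bounds for both.

\subsection{Our Results}

An algorithm is $s$-speed $c$-competitive if, with machines of speed $s$, its cost is at most $c$ times the optimal cost with machines of speed $1$. Throughout, $0<\eps\le1$, and $n$ is the number of jobs.

\paragraph{Unrelated Machine Scheduling.}
Our main result determines the optimal dependence on $\eps$.

\begin{theorem}\label{thm:ratio}[Section~\ref{sec:ratio}.]
Every deterministic non-clairvoyant $(1+\eps)$-speed algorithm for total flow-time on unrelated machines has competitive ratio $\Omega(1/\eps^2)$. This holds with two machines, unit weights, processing rates in $\{0\}\cup[1,2]$, and $\mathrm{poly}(1/\eps)$ jobs.
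\end{theorem}

The optimal ratio can be attained with a number of migrations that does not depend on the weights. Let $n_j\le n$ be the number of jobs alive in the algorithm's schedule when job $j$ arrives, including $j$.

\begin{theorem}\label{thm:mig}[Section~\ref{sec:mig}.]
There is a deterministic non-clairvoyant $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm for total weighted flow-time on unrelated machines that migrates each job $j$ at most $O(\log(n_j+1)/\eps)$ times.

Conversely, every deterministic non-clairvoyant $2$-speed $R$-competitive algorithm, where $R\ge2$, migrates some job $\Omega(\log n/\log R)$ times on instances with arbitrarily large $n$.
\end{theorem}

\paragraph{Power Functions.}
Suppose now that machine $i$ may run at any speed $s$ using power $f_i(s)$, and that the objective is weighted flow-time plus energy. For $f_i(s)=s^\gamma$ and no speed augmentation, the ratio in~\cite{IKMP} is $O(\gamma^2)$. The optimal clairvoyant ratio is $\Theta(\gamma/\log\gamma)$~\cite{DH}.

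\begin{theorem}\label{thm:energy}[Section~\ref{sec:energy}.]
For weighted flow-time plus energy on unrelated machines, the optimal competitive ratio of a deterministic non-clairvoyant algorithm is
\begin{enumerate}
\item[(a)] $\Theta((\gamma/\log\gamma)^2)$ for the power function $s^\gamma$, $\gamma\ge2$, without speed augmentation;
\item[(b)] $\Theta(1/\eps^2)$ for arbitrary strictly convex power functions, with speed augmentation $1+\eps$.
\end{enumerate}
In (b), the ratio is attained with $O(\log(n_j+1)/\eps)$ migrations of each job $j$.
\end{theorem}

Two questions remain open. Our lower bounds do not apply to randomized algorithms against an oblivious adversary, and we do not know whether such algorithms can achieve $o(1/\eps^2)$. Also, the two migration bounds in Theorem~\ref{thm:mig} match for every fixed $\eps$, but differ in their dependence on $\eps$.

\subsection{Technical Contributions: Forcing Wasted Capacity}

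The analysis of {\sc SelfishMigrate} loses a factor $1/\eps$ twice. First, the extra speed creates a surplus of only an $\eps$ fraction of the algorithm's cost. Second, each machine concentrates on roughly the newest $\eps$ fraction of its queue, so a job can be charged $1/\eps$ times its weight per unit time. Our adversary makes every algorithm pay for both.

\paragraph{The Adversary.}
Let $b=\Theta(1/\eps)$. The adversary plays rounds on two machines $A$ and $B$. A round begins with up to $b$ blocks of length $b$. It releases a stream of \emph{probes}, which run only on $A$, and a stream of tiny \emph{flexible} jobs, which run on either machine. Each stream alone fills $A$, so serving a probe means sending flexible jobs to $B$. The work they need on $B$ grows by $\Theta(1/b)$ per unit of size from one block to the next. The algorithm has three options.
\begin{itemize}
\item It serves many probes in the block in which they arrive. The adversary then stops the round. The optimum postpones the last block's probes until $A$ is free, which saves $\Omega(b)$ work on $B$.
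\item It serves many probes in later blocks. The optimum serves them on arrival, when using $B$ is cheaper, which again saves $\Omega(b)$ work on $B$.
\item It leaves half of the probe work undone. The adversary then keeps $A$ busy for time $b^3$, and the algorithm carries $\Omega(b^2)$ jobs throughout.
\end{itemize}
In the first two cases, the adversary declares all unserved probe work to be negligible. This is the only use of non-clairvoyance. The extra speed is worth $O(\eps b^2)$ in such a round, which is less than the saving. These rounds therefore build up a backlog on $B$, while the optimum has $O(1)$ jobs alive on average. To keep that backlog from growing, the algorithm must often take the third option.

\paragraph{The Algorithm.}
In {\sc SelfishMigrate}, a new job joins the tail of a queue, possibly behind far heavier jobs. This is the source of the $\log W$ term. We let a new job enter the middle of a queue, ahead of jobs for which its weight is negligible. Small integer labels keep the combined effect of these insertions within a factor $1+O(\eps)$.

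\paragraph{Comparison with Previous Techniques.}
Fixing job sizes just above the processing they have received, and prolonging a backlog by a stream of jobs, are devices of Motwani, Phillips and Torng~\cite{MPT}. Creating a backlog through flexible jobs that are sent to the wrong machine goes back to Garg and Kumar~\cite{GK}. What we add is the rising cost of using $B$, and the accumulation of small losses over many rounds.

Our algorithm takes its queues, its sharing rule and its threshold migrations from~\cite{IKMP}, and Lemma~\ref{lem:delay} adapts the Delay Lemmas of that paper. We compare directly with the optimal schedule, as in the price formulation of dual fitting in~\cite{JLZb}. The migration lower bound iterates the idea behind an example of J\"ager, Lindermayr and Megow~\cite{JLM} against non-migratory algorithms. Treating the power function $s^\gamma$ as a small speed augmentation is a known idea; see~\cite{CEL,DH}.

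\subsection{Other Related Work}

Chadha et al.~\cite{CGKM} gave the first scalable clairvoyant algorithm for unrelated machines. The sharing rule of~\cite{IKMP} is a smooth version of Latest Arrival Processor Sharing~\cite{EP}. Proportional Fairness is $(2+\eps)$-speed $O(1/\eps)$-competitive on unrelated machines, just as on one machine~\cite{JLZa}. Theorem~\ref{thm:ratio} shows that the two settings differ at speed $1+\eps$. It also shows that the $O(1/\eps^2)$ ratio of~\cite{JLZb} for support-submodular polytopes, which include unrelated machines, is optimal among deterministic algorithms. For deterministic non-clairvoyant scheduling on one machine without extra speed, see~\cite{BELS}.

\section{Unrelated Machine Scheduling}\label{sec:ratio}

Job $j$ has release time $r_j$, size $p_j>0$, weight $w_j>0$, and a rate $\ell_{ij}\ge0$ on each machine $i$, with at least one rate positive. A machine of speed $s$ supplies $s$ units of \emph{work} per unit time, which it may divide among its jobs. One unit of work on machine $i$ processes $\ell_{ij}$ units of job $j$. Preemption and migration are allowed, but a job occupies one machine at a time. If $j$ completes at time $C_j$, its flow-time is $F_j=C_j-r_j$. A non-clairvoyant algorithm learns $w_j$ and the rates at time $r_j$, and learns $p_j$ only at time $C_j$. We write $F=\sum_jw_jF_j$ for the algorithm's weighted flow-time.

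We prove the lower bound in a form that also covers energy. Fix an integer $b\ge256$ and put $\theta=1/(80b)$. Let the algorithm choose arbitrary speeds $s_i(t)$, and define its \emph{overtime} by
\[
X=\sum_i\int \max\{0,\,s_i(t)-1-\theta\}\,dt .
\]

\begin{theorem}\label{thm:core}
For every deterministic non-clairvoyant algorithm, there is an instance with two machines, unit weights, rates in $\{0\}\cup[1,2]$ and $O(b^{13})$ jobs, and a unit-speed schedule $\cO$ with total flow-time $F^*$ and makespan $T^*$, such that
\[
\cC:=F+b^5X=\Omega(b^2)\cdot(F^*+T^*).
\]
The implied constants are absolute.
\end{theorem}

Theorem~\ref{thm:ratio} follows by taking $b=\lfloor1/(80\eps)\rfloor$, since then $\eps\le\theta$ and $X=0$. If this $b$ is less than $256$, then $\eps$ is bounded below by a constant, and a single job gives the bound.

\subsection{The Adversary}

Let $\delta=1/(80b^5)$, and let $c_v=\frac12+\frac{v}{2b}$ for $v=1,\dots,b$. There are two machines $A,B$ and three kinds of jobs.
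\begin{itemize}
\item A \emph{probe} has size at most $1$. It runs only on $A$, at rate $1$.
\item A \emph{flexible job of block $v$} has size $\delta$, rate $1$ on $A$, and rate $1/c_v$ on $B$.
\item A \emph{bulk job} has size $2b^3$. It runs only on $B$, at rate $1$.
\end{itemize}
The instance consists of $M=b^6$ consecutive rounds of integer length, starting at time $0$. We construct the rounds and the schedule $\cO$ together. Suppose that all earlier rounds have been fixed. At the start of the new round, release one bulk job if $\cO$ has less than $2b^3$ bulk work remaining.

\paragraph{The Trial.}
Simulate the algorithm on the following continuation. It has $b$ consecutive \emph{blocks}, each a half-open interval of length $b$. In block $v$, a probe of size $1$ arrives at every integer time, and a flexible job of block $v$ arrives at every multiple of $\delta$. For $u\le v$, let $z_{uv}$ be the work that the algorithm performs during block $v$ on the probes released in block $u$ of this trial.

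\paragraph{The Actual Round.}
Use the first case that applies.
\begin{enumerate}
\item If $z_{HH}\ge b/4$ for some $H$, fix such an $H$. The round is \emph{fresh}.
\item If $\sum_{u<v}z_{uv}\ge b^2/4$, put $H=b$. The round is \emph{stale}.
\item Otherwise the round is \emph{long}. In this case $\sum_{u\le v}z_{uv}<b^2/2$.
\end{enumerate}
A fresh or stale round consists of the first $H$ blocks of the trial, followed by a pause of length $b$ with no arrivals. Its probe sizes are modified as follows. A probe that is complete at the end of block $H$ in the trial keeps size $1$. Every other probe gets as its size the least multiple of $\delta$ strictly larger than the processing it has received by then. This size is at most $1$, since $1/\delta$ is an integer.

A long round consists of the entire trial, followed by a \emph{tail} of length $b^3$. In the tail, a probe of size $1$ arrives at every integer time, and nothing else arrives.

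In every case, the algorithm sees the same arrivals and completions as in the trial until the end of the last retained block. Its schedule until then is therefore the same, and later rounds cannot change it. Fresh and stale rounds have length at most $2b^2$, and long rounds have length at most $2b^3$. Each round has $O(b^7)$ jobs.

\paragraph{The Schedule $\cO$.}
The probes of block $H$ in a fresh round are \emph{postponed}: $\cO$ runs them on $A$ during the pause. Every other probe is \emph{prompt}: if it arrives at time $t$ and has size $p$, it runs on $A$ during $[t,t+p)$.

Each flexible job starts on arrival. It runs on $B$ if $A$ is running a prompt probe, and on $A$ otherwise. This is feasible because probe sizes are multiples of $\delta$, and a flexible job needs at most $\delta$ time on either machine.

Whenever $B$ has no flexible job, it serves bulk jobs in order of arrival. At least $2b^3$ bulk work is available at the start of every round, so $B$ never idles during a round. At most two bulk jobs are alive at any time.

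\subsection{Analysis of the Adversary}

Let $L$ be the number of long rounds.

\begin{lemma}\label{lem:opt}
$F^*+T^*=O(Mb^2+Lb^3)$.
\end{lemma}
\begin{proof}
The rounds have total length at most $2Mb^2+2Lb^3$, and $\cO$ finishes its bulk jobs within a further $4b^3$ time. Apart from postponed probes, it has at most four jobs alive: one probe, one flexible job and two bulk jobs. Each round has at most $b$ postponed probes, each with flow-time at most $2b$.
\end{proof}

Call a flexible job \emph{late} if its flow-time in the algorithm's schedule exceeds $1/80$. Let $Y$ be the total size of the late jobs. Each contributes more than $1/80=b^5\delta$ to $F$, so
\begin{equation}\label{eq:XY}
X+Y\le\cC/b^5 .
\end{equation}
For round $r$, let $\Lambda_r$ be its length, and let $Y_r$ be the total size of the late jobs released in it. Let $X_r=X_r^A+X_r^B$ be the overtime during the round, split by machine. Let $Z_r$ and $Z_r^*$ be the work that $B$ spends on flexible jobs during the round, under the algorithm and under $\cO$ respectively.

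Define $\Gamma_r$ as the bulk work done by $\cO$ during the round minus that done by the algorithm. The first quantity equals $\Lambda_r-Z_r^*$, and the second is at most $(1+\theta)\Lambda_r+X_r^B-Z_r$. Hence
\begin{equation}\label{eq:gain}
\Gamma_r\ \ge\ Z_r-Z_r^*-\theta\Lambda_r-X_r^B .
\end{equation}

\subsubsection{Round Lemmas}

\begin{lemma}[Fresh and Stale Rounds]\label{lem:short}
If round $r$ is fresh or stale, then $\Gamma_r\ge b/16-X_r-Y_r$.
\end{lemma}
\begin{proof}
Fix a block $v\le H$. Let $x_v$ be the overtime on $A$ during this block, and let $y_v$ be the total size of its late jobs. The flexible jobs of the block have total size $b$. During the block, $A$ processes at most $(1+\theta)b+x_v-\sum_{u\le v}z_{uv}$ of this amount.

At most $1/80+y_v$ remains at the end of the block, because an unfinished flexible job either arrived in the last $1/80$ time units or is late. Since $\theta b=1/80$, the amount processed on $B$ during the block is at least
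\[
\sum_{u\le v}z_{uv}-\frac{2}{80}-x_v-y_v .
\]
Each unit of it takes $c_v\le1$ work. Summing over the blocks gives
\[
Z_r\ \ge\ \sum_{u\le v\le H}c_vz_{uv}-\frac{2b}{80}-X_r^A-Y_r .
\]

Let $P$ be the set of blocks whose probes are prompt. In $\cO$, a prompt probe of size $p$ from block $u$ sends flexible jobs of total size $p$ to $B$, where they take $c_up$ work. The size of a probe exceeds the processing it received from the algorithm in blocks $1,\dots,H$ by at most $\delta$. Therefore
\[
Z_r^*\ \le\ \sum_{u\in P}\ \sum_{v=u}^{H}c_uz_{uv}+b^2\delta .
\]
We have $b^2\delta\le b/80$ and $\theta\Lambda_r\le2b/80$. Substituting in~\eqref{eq:gain} gives $\Gamma_r\ge D-b/16-X_r-Y_r$, where
\[
D=\sum_{u\in P}\ \sum_{v=u}^{H}(c_v-c_u)z_{uv}+\sum_{u\le H,\ u\notin P}\ \sum_{v=u}^{H}c_vz_{uv}.
\]
Every term of $D$ is nonnegative. In a fresh round, $H\notin P$, so $D\ge c_Hz_{HH}\ge b/8$. In a stale round, $P$ contains all $b$ blocks and $c_v-c_u\ge1/(2b)$ for $u<v$, so $D\ge\frac1{2b}\cdot\frac{b^2}{4}=b/8$.
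\end{proof}

\begin{lemma}[Long Rounds]\label{lem:long}
If round $r$ is long, then $\Gamma_r\ge-2b^2-X_r$. Moreover, at least $b^5/4$ of the cost $\cC$ accrues during the round.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:gain}, using $Z_r\ge0$, $Z_r^*\le b^2$ and $\theta\Lambda_r\le b^2$.

The second claim is immediate if $X_r\ge1$, so assume $X_r<1$. At time $t\le b^3$ into the tail, this round has released at least $b^2+t$ probe work. The algorithm has done at most $b^2/2+(1+\theta)t+1$ of it. The remainder is at least
\[
b^2/2-\theta b^3-1\ \ge\ b^2/4 .
\]
Probes have size $1$, so at least $b^2/4$ jobs are alive throughout the tail, which has length $b^3$.
\end{proof}

\subsubsection{Summing over the Rounds}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose first that $L\ge M/(128b)$. Then $F^*+T^*=O(Lb^3)$ by Lemma~\ref{lem:opt}, and $\cC\ge Lb^5/4$ by Lemma~\ref{lem:long}. This proves the theorem in this case.

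Now suppose that $L<M/(128b)$. Since $F^*+T^*=O(Mb^3)$, it suffices to prove $\cC=\Omega(Mb^5)$. We may thus assume $\cC\le Mb^5$, and then $X+Y\le M$ by~\eqref{eq:XY}.

Let $V$ be the algorithm's remaining bulk work at the end of the last round. At least $M/2$ rounds are fresh or stale, so the two round lemmas give
\[
V\ \ge\ \sum_r\Gamma_r\ \ge\ \frac M2\cdot\frac b{16}-2Lb^2-M\ \ge\ \frac{Mb}{64}-M\ \ge\ \frac{Mb}{128}.
\]
In particular, $X\le M\le V/2$. During the next $V/8$ time units, $B$ supplies at most $(1+\theta)V/8+X\le3V/4$ work. Throughout that time, at least $V/4$ bulk work remains, so at least $V/(8b^3)$ bulk jobs are alive. As $M=b^6$,
\[
F\ \ge\ \frac{V^2}{64b^3}\ \ge\ \frac{M^2}{2^{20}\,b}\ =\ \frac{Mb^5}{2^{20}} .\qedhere
\]
\end{proof}

\section{Scheduling with Few Migrations}\label{sec:mig}

We describe the algorithm for general speeds, so that Section~\ref{sec:energy} can reuse it. Machine $i$ runs at speed $g_i(y)>0$ when its jobs have total weight $y>0$. We assume that both $g_i$ and
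\[
h_i(y)=y/g_i(y)
\]
are nondecreasing, and we put $h_i(0)=0$. For Theorem~\ref{thm:mig}, simply take $g_i\equiv1+\eps$. Since $g_i$ is nondecreasing,
\begin{equation}\label{eq:h}
h_i(y+y')\le h_i(y)+h_i(y'),\qquad h_i(\lambda y)\le\lambda h_i(y)\quad\text{for }\lambda\ge1 .
\end{equation}
Let $k=\lceil40/\eps\rceil$ and $\mu=(1-2/k)^{-1}$. Minima over machines for a job $j$ range over those with $\ell_{ij}>0$.

\subsection{The Algorithm}

\paragraph{Single Machine Policy.}
Each machine $i$ keeps its jobs in a queue, of total weight $W_i$. Let $\W_j$ be the total weight ahead of job $j$ in its queue. As in~\cite{IKMP}, job $j$ on machine $i$ receives the fraction
\[
x_j=\frac{(\W_j+w_j)^{k+1}-\W_j^{k+1}}{W_i^{k+1}}
\]
of the machine's work. It is thus processed at rate $q_j=\ell_{ij}\,g_i(W_i)\,x_j$. A job that completes or migrates is deleted from the queue.

\paragraph{Prices and Migration.}
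For job $j$ on machine $i$, define its \emph{level} $y_j$, its \emph{price} $\pi_j$ and its \emph{tail price} $\tau_j$ by
\[
y_j=\W_j+kw_j,\qquad \pi_j=\frac{h_i(y_j)}{\ell_{ij}},\qquad \tau_j=\min_{d}\frac{h_d(W_d+kw_j)}{\ell_{dj}} .
\]
After each arrival or completion, repeat the following step as long as possible. Choose a job with $\pi_j>\mu^2\tau_j$, and move it to the tail of a machine $d$ attaining $\tau_j$. This is never its current machine, whose term in the minimum is at least $\pi_j$. The job's new price is the value of $\tau_j$ before the move.

\paragraph{Arrival Policy.}
A new job $j$ takes as its \emph{label} $\iota_j$ the least positive integer not held by another alive job. Thus $\iota_j\le n_j$. The job goes to a machine attaining
\[
\pi_j^{\min}=\min_i h_i(kw_j)/\ell_{ij}.
\]
It is inserted immediately after the longest, possibly empty, prefix of that queue whose weight is at most $k\iota_j^2w_j$.

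\subsection{Analysis of the Algorithm}

Insertions can raise the prices of other jobs, but only slightly. In the next lemma, a \emph{moment} may also be an intermediate state of the migration loop.

\begin{lemma}\label{lem:mono}
If job $j$ has price $\pi$ at some moment, its price is at most $\mu\pi$ at all later moments. Job $j$ migrates at most $k\ln(n_j+1)$ times. In particular, the migration loop always terminates.
\end{lemma}
\begin{proof}
Let $y$ be the level of $j$ at the given moment. Let $\bar y$ be its largest level from then until it leaves its current machine.

Migrating jobs join the tail, so a job $a$ can get ahead of $j$ only on arrival. When this happens, the prefix ending at $j$ weighs more than $k\iota_a^2w_a$. Hence $w_a\le\bar y/(k\iota_a^2)$. At any one moment, the jobs that have been inserted in this way and are still ahead of $j$ have distinct labels. Therefore
\[
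\bar y\ \le\ y+\frac{\bar y}{k}\sum_{\iota\ge1}\frac1{\iota^2}\ \le\ y+\frac{2\bar y}{k},
\]
that is, $\bar y\le\mu y$. By~\eqref{eq:h}, the price is at most $\mu\pi$ while $j$ stays on this machine. If $j$ then migrates, it enters the next machine at a price below $\mu\pi/\mu^2=\pi/\mu$. Induction proves the first claim. The same argument shows that successive entry prices of $j$ fall by a factor of at least $\mu$.

The first entry price is at most $(\iota_j^2+1)\pi_j^{\min}$ by~\eqref{eq:h}, and no price of $j$ is below $\pi_j^{\min}$. Since $\ln\mu\ge2/k$, the number of migrations is at most $\frac k2\ln(\iota_j^2+1)\le k\ln(n_j+1)$.
\end{proof}

\subsubsection{The Delay Lemma}

Define the \emph{charge} of job $j$ by $\Delta_j=\int_{r_j}^{C_j}x_j(t)\,(\W_j(t)+w_j)\,dt$.

\begin{lemma}\label{lem:delay}
We have $\sum_j\Delta_j\ge\frac{k+1}{k+2}F$. Moreover, for every job $j$, time $t\ge r_j$ and machine $i$ with $\ell_{ij}>0$,
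\[
\Delta_j\ \le\ (k+1)w_j(t-r_j)+\mu^3\,\frac{p_j}{\ell_{ij}}\bigl(h_i(W_i(t))+k\,h_i(w_j)\bigr).
\]
\end{lemma}
\begin{proof}
While $j$ is on machine $d$, we have $x_j=\int_{\W_j}^{\W_j+w_j}(k+1)z^kW_d^{-k-1}\,dz$. The jobs on $d$ are therefore charged at total rate at least
\[
\int_0^{W_d}(k+1)z^{k+1}W_d^{-k-1}\,dz=\frac{k+1}{k+2}\,W_d .
\]
Summing over machines and integrating over time gives the first claim.

The same formula gives $x_j\le(k+1)w_j/W_d$. Since $\W_j+w_j\le W_d$, job $j$ is charged at most $(k+1)w_j(t-r_j)$ up to time $t$. This proves the second claim if $t\ge C_j$. Otherwise, bound the later charge using
\[
x_j(\W_j+w_j)=\frac{q_j}{\ell_{dj}}\cdot\frac{\W_j+w_j}{g_d(W_d)}\ \le\ \frac{q_j}{\ell_{dj}}\,h_d(\W_j+w_j)\ \le\ q_j\pi_j .
\]
When the migration loop ends, $\pi_j\le\mu^2\tau_j$. By Lemma~\ref{lem:mono}, all prices of $j$ after time $t$ are then at most $\mu^3\tau_j(t)\le\mu^3h_i(W_i(t)+kw_j)/\ell_{ij}$. Now use $\int q_j\,dt=p_j$ and~\eqref{eq:h}.
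\end{proof}

\subsubsection{Comparison with the Optimal Schedule}

Suppose that machine $i$ of the benchmark uses power $f_i(s)$ at speed $s$, where $f_i\ge0$ is convex and $f_i(0)=0$. The permitted speeds are either $[0,1]$ or $[0,\infty)$.

\begin{lemma}\label{lem:compare}
Suppose that for all machines $i$, all permitted speeds $s$ and all $y\ge0$,
\begin{equation}\label{eq:cond}
s\,h_i(y)\le y+f_i(s)\qquad\text{and}\qquad s\,h_i(y)\le\frac{y}{1+\eps}+kf_i(s).
\end{equation}
Then $F=O(1/\eps^2)\,(F^*+E^*)$ for every benchmark schedule with weighted flow-time $F^*$ and energy $E^*$.
\end{lemma}
\begin{proof}
Let $s_{ij}(t)$ be the speed that the benchmark devotes to job $j$ on machine $i$, and let $s_i^*=\sum_js_{ij}$. The coefficients $\ell_{ij}s_{ij}(t)/p_j$, summed over $i$ and integrated over $t$, have total $1$. They vanish unless $j$ is alive in the benchmark. Average the upper bound in Lemma~\ref{lem:delay} with these coefficients, and sum over $j$:
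\[
\frac{k+1}{k+2}F\ \le\ (k+1)F^*+\mu^3\sum_i\int s_i^*\,h_i(W_i)\,dt+\mu^3k\sum_{i,j}\int s_{ij}\,h_i(w_j)\,dt .
\]
By the second condition in~\eqref{eq:cond}, the first sum is at most $F/(1+\eps)+kE^*$.

For the second sum, apply the first condition wherever $s_{ij}>0$. A job occupies one machine at a time, and convexity gives $\sum_jf_i(s_{ij})\le f_i(s_i^*)$. So this sum is at most $F^*+E^*$. We obtain
\[
\left(\frac{k+1}{k+2}-\frac{\mu^3}{1+\eps}\right)F\ \le\ (k+1)F^*+\mu^3k\,(F^*+2E^*).
\]
As $k\ge40/\eps$, we have $\mu^3\le(1-6/k)^{-1}\le1+\eps/5$. The coefficient of $F$ is therefore at least $(1-\eps/40)-(1-2\eps/5)=3\eps/8$, and the lemma follows from $k=O(1/\eps)$.
\end{proof}

For fixed speeds, take $g_i\equiv1+\eps$, $f_i\equiv0$ and $s\in[0,1]$. Then~\eqref{eq:cond} holds, and Lemmas~\ref{lem:mono} and~\ref{lem:compare} prove the first part of Theorem~\ref{thm:mig}.

\subsection{Logarithmically Many Migrations Are Necessary}

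We now prove the second part of Theorem~\ref{thm:mig}. Fix a deterministic $2$-speed $R$-competitive algorithm. Let $Q=\lfloor33R\rfloor+1$, and let $H\ge2$ be any integer. For $v=0,\dots,H$, \emph{group} $v$ has $Q^{2v}$ machines, on which every job has rate $Q^{-v}$. At time $0$, release $n=Q^{2H}$ jobs of unit weight.

To \emph{cut} a job means to fix its size as the processing it has received so far plus $Q^{-4H-1}$. No job completes before it is cut, so these choices are consistent with everything the algorithm has seen.

Put $t_{H+1}=0$ and $t_v=Q^{-3v}$ for $1\le v\le H$. \emph{Phase} $v$ is the interval $[t_{v+1},t_v)$, and the phases occur in the order $H,\dots,1$. Phase $v$ starts with a set $S_v$ of $Q^{2v}$ uncut jobs, where $S_H$ contains all jobs. If at least $Q^{2v-2}$ jobs of $S_v$ run on group $v$ during the phase, let $S_{v-1}$ consist of $Q^{2v-2}$ of them, and cut the rest of $S_v$ at time $t_v$. Otherwise the phase \emph{fails}: cut all of $S_v$ at time $t_v$ and stop.

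If no phase fails, cut the single job of $S_0$ at time $t_1$. It has run on $H$ different machines, so it has migrated at least $H-1=\Omega(\log n/\log R)$ times. It remains to rule out failure.

The jobs of $S_u$ occupy at most $Q^{2u}$ machines at a time. With speed $2$, they are processed at total rate at most $2\sum_{v\le u}Q^v\le4Q^u$. So they receive at most $4Q^{-2u}$ processing in phase $u$. The sets are nested, so they receive at most $8Q^{-2u}$ in total by time $t_u$.

Suppose that phase $v$ fails. Consider the faster groups, group $v$, and the slower groups in turn. During the phase, $S_v$ is processed at total rate at most
\[
2\,\bigl(2Q^{v-1}+Q^{2v-2}Q^{-v}+Q^{2v}Q^{-v-1}\bigr)\ \le\ 8Q^{v-1}.
\]
By time $t_v$, it has therefore received at most $8Q^{-2v-1}+8Q^{-2v-2}\le16Q^{-2v-1}$ processing.

A unit-speed schedule can give each job cut at time $t_u$ its own machine in group $u$. Its total flow-time is at most
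\[
Q^v\cdot16Q^{-2v-1}+\sum_{u>v}Q^u\cdot8Q^{-2u}+nQ^H\cdot Q^{-4H-1}\ \le\ 33\,Q^{-v-1}.
\]
The algorithm pays at least $|S_v|\,t_v=Q^{-v}$. Its ratio is at least $Q/33>R$, a contradiction. This completes the proof of Theorem~\ref{thm:mig}.

\section{Weighted Flow-time and Energy}\label{sec:energy}

Now each machine $i$ has a strictly convex power function $f_i:[0,\infty)\to[0,\infty)$ with $f_i(0)=0$. With speed augmentation $1+\eps$, the algorithm obtains speed $(1+\eps)s$ for power $f_i(s)$. We prove Theorem~\ref{thm:energy}.

\subsection{Upper Bounds}

As in~\cite{IKMP}, each machine uses power equal to the total weight of its jobs. The algorithm's energy then equals $F$, so it suffices to verify the hypotheses of Lemma~\ref{lem:compare}.

Convexity makes $f_i(s)/s$ nondecreasing. Hence $y/f_i^{-1}(y)$ is nondecreasing, and for $y>0$,
\begin{equation}\label{eq:young}
\frac{s\,y}{f_i^{-1}(y)}\ \le\ \max\{y,f_i(s)\}.
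\end{equation}
Indeed, the left side is at most $y$ if $s\le f_i^{-1}(y)$, and at most $f_i(s)$ otherwise.

\paragraph{Arbitrary Power Functions.}
Take $g_i=(1+\eps)f_i^{-1}$. By~\eqref{eq:young}, $s\,h_i(y)\le\max\{y,f_i(s)\}/(1+\eps)$, which implies both conditions in~\eqref{eq:cond}. The ratio is $O(1/\eps^2)$, and Lemma~\ref{lem:mono} bounds the migrations.

\paragraph{Polynomial Power Functions.}
For $f_i(s)=s^\gamma$, take $g_i(y)=y^{1/\gamma}$, which uses no augmentation. Run the algorithm with parameter $\eps=(\ln\gamma)/(2\gamma)$. The first condition in~\eqref{eq:cond} follows from~\eqref{eq:young}.

For the second, recall that $h_i(y)=(y^{1/\gamma})^{\gamma-1}$. If $(1+\eps)s\le y^{1/\gamma}$, then $s\,h_i(y)\le y/(1+\eps)$. Otherwise
\[
s\,h_i(y)\ \le\ (1+\eps)^{\gamma-1}s^\gamma\ \le\ \sqrt\gamma\,s^\gamma\ \le\ k\,s^\gamma,
\]
since $k\ge80\gamma/\ln\gamma$. The ratio is $O(1/\eps^2)=O((\gamma/\log\gamma)^2)$.

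\subsection{Lower Bounds}

Give both machines the power function $s^\gamma$. The schedule $\cO$ of Theorem~\ref{thm:core} costs at most $F^*+2T^*$, including energy. Suppose that the algorithm must use power at least $b^5s$ at every speed $s\ge1+\theta$. Then its energy is at least $b^5X$, and Theorem~\ref{thm:core} gives a ratio of $\Omega(b^2)$. In both parts below we may assume $b\ge256$, because otherwise the claimed bound is a constant.

For part (a), take $b=\lfloor\gamma/(800\ln\gamma)\rfloor$, so that $\theta\ge10(\ln\gamma)/\gamma$. We have $\ln(1+\theta)\ge0.9\,\theta$ and $\gamma-1\ge0.9\,\gamma$. For $s\ge1+\theta$, this gives
\[
s^\gamma\ \ge\ (1+\theta)^{\gamma-1}s\ \ge\ \gamma^{8}s\ \ge\ b^5s .
\]
The ratio is therefore $\Omega((\gamma/\log\gamma)^2)$.

For part (b), take $b=\lfloor1/(240\eps)\rfloor$, so that $1+\theta\ge1+3\eps\ge(1+\eps)^2$. At speed $s\ge1+\theta$, the augmented algorithm uses power
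\[
\left(\frac{s}{1+\eps}\right)^{\gamma}\ \ge\ (1+\eps)^{\gamma-2}s ,
\]
which is at least $b^5s$ when $\gamma$ is large enough. The ratio is therefore $\Omega(1/\eps^2)$. This completes the proof of Theorem~\ref{thm:energy}.

\end{document}
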